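# Simultaneous similarity of commuting ρ-contractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of B. Sz.-Nagy and C. Foiaş, every operator of the class $C_\rho$ is similar to a contraction. We show that this theorem does not extend to commuting tuples. For every $\rho>1$ there is a commuting triple, consisting of one $\rho$-contraction and two contractions, which is not simultaneously similar to any triple of contractions. Hence the matrix-valued Crouzeix inequality has no analogue for commuting triples, even with the Agler norm in place of the supremum norm. On the positive side, the norm of a $\rho$-contraction can be reduced to $1+1/n$ by a similarity which increases the norm of no operator in its commutant and has condition number $O(\log\log n)$. We prove that this order is exact. It follows that commuting pairs of $\rho$-contractions satisfy Andô's inequality up to a power of $\log\log n$, where $n$ is the degree of the polynomial.

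## 1. Introduction

The classes $C_\rho$ of Sz.-Nagy and Foiaş [17] include the contractions ($\rho=1$) and the operators of numerical radius at most one ($\rho=2$). Each $\rho$-contraction is similar to a contraction [18], and for $\rho\ge1$ the similarity can be chosen with condition number at most $\rho$ [11]. This fact is the model for Crouzeix's conjecture, which has recently been proved in its scalar form [7, 10] and in its matrix-valued form [12].

In several variables one asks for a single similarity serving a whole tuple. G. Popescu [16] found one for his noncommutative $\rho$-contractions, and D. S. Kalyuzhnyĭ-Verbovetzkiĭ [8] found one for linear pencils with a uniform unitary $\rho$-dilation. It is also shown in [8] that uniformity cannot be dropped. The example there is a noncommuting pair for which a product of two values of the pencil has spectral radius greater than one.

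No such obstruction is available for commuting $A_1,\ldots,A_N\in C_\rho$, since every monomial in them has norm at most $\rho^N$. The closest earlier result that we know is due to G. Pisier [15]. He constructed two commuting operators, each similar to a contraction, which are not simultaneously similar to contractions. Membership in $C_\rho$ is a much stronger hypothesis than similarity to a contraction. Positive results are known for commuting operators of polygonal type [9].

The aim of this paper is to prove the following.

* For every $\rho>1$ and $N\ge3$, commuting $N$-tuples of $\rho$-contractions need not be simultaneously similar to contractions, even if all entries but one are already contractions (Theorem 5.1).
* Reducing the norm of a $\rho$-contraction to $1+1/n$, without increasing any norm in its commutant, costs a condition number of order exactly $\log\log n$ in the worst case (Theorems 3.1 and 5.3).

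We do not settle the similarity problem for pairs. For them we obtain Andô's inequality with a doubly logarithmic loss (Corollary 3.4).

Section 2 collects known facts. Section 3 contains the upper estimates. In Section 4 we construct a family of weighted shifts of class $C_\rho$, joined by contractive intertwiners, and prove an inequality which every compatible renorming must satisfy. Section 5 derives the lower estimates from that inequality.

## 2. Preliminaries

Let $L(\mathcal X)$ be the algebra of bounded operators on a Hilbert space $\mathcal X$, and let $\{A\}'$ be the commutant of $A$. Throughout, $\rho\ge1$, and $c(\rho)$ denotes a positive constant, depending only on $\rho$, which may change from line to line.

An operator $A$ belongs to $C_\rho$ if $A^j=\rho P_{\mathcal X}U^j|\mathcal X$ for all $j\ge1$, where $U$ is a unitary operator on a larger space. In particular, $\|A^j\|\le\rho$. The classes $C_\rho$ increase with $\rho$, and they are closed under adjoints and direct sums.

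**Theorem 2.1** ([17], [3]; see [8, Theorem 2.1]). *The following conditions are equivalent:*

**(i)** $A\in C_\rho$;

**(ii)** $\|zAx\|^2\le\|x\|^2+(\rho-1)\|x-zAx\|^2$ *for all $x\in\mathcal X$ and $|z|\le1$;*

**(iii)** $\psi(z)=(1-\frac2\rho)I+\frac2\rho(I-zA)^{-1}$ *is holomorphic in $\mathbb D$, with $\operatorname{Re}\psi(z)\ge0$;*

**(iv)** $zA((\rho-1)zA-\rho I)^{-1}$ *is holomorphic and contractive in $\mathbb D$.*

**Remark 2.2.** For nilpotent $A$ it suffices to check (ii) when $|z|=1$. Indeed, the right side of (ii) minus the left side equals $\rho\operatorname{Re}\langle\psi(z)y,y\rangle$ with $y=x-zAx$. Since $\psi$ is then a polynomial, the maximum principle gives (iii).

A tuple $\mathbf A=(A_1,\ldots,A_N)$ is *simultaneously similar to contractions* if $\|SA_kS^{-1}\|\le1$ for all $k$ and some invertible $S$. Such an $S$ exists with $\|S\|\|S^{-1}\|\le\sqrt K$ exactly when all $A_k$ are contractions for a Hilbert norm $|\cdot|$ satisfying
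$$\|x\|^2\le|x|^2\le K\|x\|^2. \tag{2.1}$$

For a polynomial $p$ in $N$ variables with matrix coefficients, the *Agler norm* $\|p\|_{\infty,N}$ is the supremum of $\|p(\mathbf C)\|$ over all commuting $N$-tuples of contractions [1, 8]. It dominates $\sup_{\mathbb D^N}\|p\|$. By Andô's theorem [2], the two norms coincide for $N=2$.

We shall use the following theorem of V. I. Paulsen [13]. If $\pi$ is a unital completely bounded homomorphism of a unital operator algebra into $L(\mathcal X)$, then $S\pi(\cdot)S^{-1}$ is completely contractive for some $S$ with $\|S\|\|S^{-1}\|=\|\pi\|_{cb}$.

Finally, we recall the standard description of a tree by two linear orders. Let $\mathcal W(M,D)$ be the set of words $u$ of length $|u|\le D$ in the alphabet $\{1,\ldots,M\}$, including the empty word. Number the words $0,1,2,\ldots$ in dictionary order, each word preceding its extensions, and let $\sigma(u)$ be the number of $u$. Define $\tau(u)$ in the same way after reversing the order of the alphabet. Then
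$$u\text{ is a prefix of }v\iff\sigma(u)\le\sigma(v)\ \text{ and }\ \tau(u)\le\tau(v). \tag{2.2}$$

## 3. Similarities which do not increase norms in the commutant

**Theorem 3.1.** *Let $A\in C_\rho\cap L(\mathcal X)$, and let $n\ge3$ be an integer. There exists an invertible $S\in L(\mathcal X)$ such that*

**(i)** $\|SAS^{-1}\|\le1+1/n$;

**(ii)** $\|SBS^{-1}\|\le\|B\|$ *for every $B\in\{A\}'$;*

**(iii)** $\|S\|\|S^{-1}\|\le c(\rho)\log\log n$.

We shall split the sequence of powers of $A$ into blocks, as in the work of V. V. Peller [14] and M. Hartz [4]. Their blocks are dyadic. The next lemma allows us to use blocks of the form $[L,L^2]$. Set
$$\theta_L=\Big(1+\frac{\rho-1}{L^2}\Big)^{-1/2}.$$

**Lemma 3.2.** *For every integer $L\ge1$ there is a Hilbert seminorm $\|\cdot\|_L$ on $\mathcal X$ such that, for $x\in\mathcal X$ and $B\in\{A\}'$,*
$$\|x\|_L\le\rho\|x\|,\qquad \|A^Lx\|\le c(\rho)\|x\|_L,\qquad \|Bx\|_L\le\|B\|\,\|x\|_L,\qquad \|\theta_LAx\|_L\le\|x\|_L .$$

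*Proof.* Put $r=L/(L+1)$, $a=\rho-1$ and $w_j=(j^2+aj)r^{2j}$. Define
$$\|x\|_L^2=\frac{\sum_{j\ge1}w_j\|A^jx\|^2}{\sum_{j\ge1}w_j}.$$
The first and third inequalities are clear.

We have $r^{2j}\le e^{-j/L}$ for all $j$, and $r^{2j}\ge e^{-2}$ for $j\le L$. Therefore $\sum_j w_j$ is at most an absolute constant times $\sum_{j\le L}w_j$. Since $\|A^Lx\|\le\rho\|A^jx\|$ for $j\le L$, the second inequality follows.

For the last one, put $c_j=jr^j$ and $b_j=\|A^jx\|^2$. Apply Theorem 2.1(ii) to the vector $\sum_jc_jz^jA^jx$ and integrate over $|z|=1$. This gives
$$\sum_{j\ge1}\big(c_j^2-c_{j-1}^2+a(c_j-c_{j-1})^2\big)b_j\ge0. \tag{3.1}$$
With $u=j(1-r)$ we have
$$c_j-c_{j-1}=r^{j-1}(1-u),\qquad jr^{2j}-(j-1)r^{2j-2}\ge r^{2j-2}(1-2u).$$
Moreover, $u^2r^{2j-2}=c_j^2/L^2\le w_j/L^2$. Hence
$$w_j-w_{j-1}\ge c_j^2-c_{j-1}^2+a(c_j-c_{j-1})^2-aw_j/L^2 .$$
Together with (3.1), this yields $\sum w_{j-1}b_j\le(1+a/L^2)\sum w_jb_j$, as required. ∎

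A *realization* of a scalar sequence $a=(a_j)_{j\ge0}$ will mean a contraction $T$ on a Hilbert space $\mathcal K$, together with operators $\alpha:\mathcal X\to\mathcal K$ and $\gamma:\mathcal K\to\mathcal X$, such that:

* $\gamma T^j\alpha=a_jA^j$ for all $j\ge0$;
* for each $B\in\{A\}'$ there is $\widehat B\in\{T\}'$ with $\|\widehat B\|\le\|B\|$ and $\widehat B\alpha=\alpha B$.

The *cost* of $a$ is the infimum of $\|\alpha\|\|\gamma\|$ over its realizations. It has two elementary properties.

* The cost is subadditive. To see this, rescale so that $\|\alpha\|=\|\gamma\|$ and take direct sums.
* If $b_j=\int_{\mathbb T}\zeta^j\,d\mu(\zeta)$ for $j\ge0$, then the cost of $(a_jb_j)$ is at most $\|\mu\|$ times the cost of $a$. To see this, tensor $T$ with multiplication by $\zeta$ on $L^2(|\mu|)$.

Let $\chi_L(u)$ equal $0$ for $u\le L$, equal $1$ for $u\ge2L$, and be linear in between.

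**Lemma 3.3.** *The sequence $(\theta_L^j\chi_L(j))_{j\ge0}$ has cost at most $c(\rho)$.*

*Proof.* Let $\mathcal H$ be the Hilbert space associated with $\|\cdot\|_L$, and let $[x]\in\mathcal H$ be the class of $x$. By Lemma 3.2, the formula $R[x]=[\theta_LAx]$ defines a contraction on $\mathcal H$. Also, $J[x]=(\theta_LA)^Lx$ defines an operator $J:\mathcal H\to\mathcal X$ of norm at most $c(\rho)$.

Let $\mathcal K=\bigoplus_{i=0}^{2L-1}(\mathcal H\oplus\mathcal H)$. For $i<2L-1$, let $T$ move the pair in place $i$ to place $i+1$. Let $T$ send a pair $(f,g)$ in the last place to the pair $(R^{2L}h,h)$ in place $0$, where $h=(f+R^{2L}g)/2$. Since $2\|h\|^2\le\|f\|^2+\|g\|^2$, the operator $T$ is a contraction. Put
$$\alpha x=\frac1{\sqrt{2L}}\bigoplus_{i=0}^{2L-1}\big(2R^{2L-i}[x],0\big),\qquad
\gamma\Big(\bigoplus_i(f_i,g_i)\Big)=\frac2{\sqrt{2L}}\sum_{i=L}^{2L-1}JR^{i-L}g_i .$$
Then $\|\alpha\|\le2\rho$ and $\|\gamma\|\le\sqrt2\|J\|$. For $\widehat B$ we take the operator induced by $B$ in every coordinate.

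After $j$ steps, the pair $(2R^{2L-i}[x],0)$ has moved from place $i$ to place $i'=(i+j)\bmod 2L$. Its second entry is then $R^{j-i'}[x]$ if $i+j\ge2L$, and $0$ otherwise. Exactly $L\chi_L(j)$ indices $i$ satisfy both $i+j\ge2L$ and $i'\ge L$. Thus $\gamma T^j\alpha=\chi_L(j)(\theta_LA)^j$. ∎

*Proof of Theorem 3.1.* Put $\theta=n/(n+1)$, $v_L=1-\chi_L$ and $L_k=2^{2^k}$. Let $q\ge0$ be the least integer with $\theta_{L_q}\ge\theta$. Then $q+2\le c(\rho)\log\log n$. Since $2L_k\le L_{k+1}$,
$$1=v_2+\sum_{k=0}^{q-1}v_{L_{k+1}}\chi_{L_k}+\chi_{L_q}. \tag{3.2}$$
We claim that each term of (3.2), multiplied by $\theta^j$, has cost at most $c(\rho)$. Note that for $0<r\le1$ the numbers $r^j$ are moments of a probability measure on $\mathbb T$. Multiplying by them therefore does not increase the cost.

For the first term, $(\rho^{-j})$ is realized by $T=A/\rho$, and $(\rho^jv_2(j))$ is finitely supported. For the last term, multiply the sequence of Lemma 3.3 by $(\theta/\theta_{L_q})^j$.

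For a middle term, write $L=L_k$. Then $\theta_L^{-j}v_{L^2}(j)=g(j/L^2)$, where
$$g(u)=e^{\beta u}v_1(|u|),\qquad 0\le\beta\le(\rho-1)/2 .$$
The function $g$ is supported in $[-2,2]$ and has Lipschitz constant at most $c(\rho)$. By Plancherel's theorem and the Cauchy–Schwarz inequality, it is the Fourier transform of a function of $L^1(\mathbb R)$-norm at most $c(\rho)$. Hence the numbers $g(j/L^2)$ are moments of a measure on $\mathbb T$ of norm at most $c(\rho)$, and Lemma 3.3 applies. This proves the claim.

Thus $(\theta^j)$ has a realization with $\|\alpha\|\|\gamma\|\le c(\rho)\log\log n$. We finish with the quotient norm construction of J. A. R. Holbrook [6] and Paulsen [13]. Define
$$|x|=\inf\Big\{\Big\|\sum_jT^j\alpha x_j\Big\|:\ \sum_j(\theta A)^jx_j=x\Big\},$$
where all sums are finite. This is a quotient of a Hilbert seminorm, and $\|\gamma\|^{-1}\|x\|\le|x|\le\|\alpha\|\|x\|$. Shifting the sequence $(x_j)$ gives $|\theta Ax|\le|x|$. Replacing it by $(Bx_j)$ gives $|Bx|\le\|B\||x|$ for $B\in\{A\}'$. It remains to choose $S$ with $|x|=\|Sx\|$. ∎

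**Note.** Without requirement (ii), one can replace $1+1/n$ by $1$ and the bound in (iii) by $\rho$; see [11], and [5] for a recent proof.

**Corollary 3.4.** *Let $A_1,\ldots,A_N\in C_\rho$ commute, and suppose that at most $d$ of them fail to be contractions. Then every matrix polynomial $p$ of degree at most $n$, where $n\ge3$, satisfies*
$$\|p(\mathbf A)\|\le e\,\big(c(\rho)\log\log n\big)^d\,\|p\|_{\infty,N}.$$
*In particular, for commuting $A,B\in C_\rho$,*
$$\|p(A,B)\|\le c(\rho)(\log\log n)^2\sup_{\mathbb D^2}\|p\|,$$
*and the square can be omitted if $B$ is a contraction.*

*Proof.* By Theorem 2.1(iv), a similarity satisfying Theorem 3.1(ii) keeps every element of $C_\rho\cap\{A\}'$ in $C_\rho$. We may therefore apply Theorem 3.1 at most $d$ times to obtain a similar tuple $\mathbf T$ with all $\|T_k\|\le R:=1+1/n$.

The polynomial $\lambda\mapsto p(\lambda\mathbf T/R)$ has degree at most $n$ and is bounded by $\|p\|_{\infty,N}$ on $\mathbb T$. The maximum principle gives $\|p(\mathbf T)\|\le R^n\|p\|_{\infty,N}$. The assertion about pairs follows from Andô's theorem. ∎

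## 4. A family of weighted shifts

In this section we fix $1<\rho\le2$ and an integer $m\ge1$.

We shall build weighted shifts with $m$ different lengths. The reciprocal of the squared norm of a basis vector will form a staircase which overshoots at each step and then falls back. Condition (ii) of Theorem 2.1 tolerates these overshoots, and they let a single unit vector be mapped contractively into all $m$ shifts at once. In a norm for which the shifts are contractions the staircase cannot fall back, and the $m$ contributions add up.

**The index set.** Put $\ell_1=1$. For $k=1,\ldots,m$ define successively
$$\Delta_k=2^{k+1},\qquad D_k=\Big\lceil\frac{\Delta_k^2\ell_k}{\rho-1}\Big\rceil,\qquad \nu_k=\#\mathcal W(M_k,D_k),\qquad \ell_{k+1}=2\nu_k\ell_k. \tag{4.1}$$
The integer $M_k\ge1$ will be specified later, and may depend on $D_1,\ldots,D_k$.

For a point $p=(p_1,\ldots,p_m)$ of $\Pi=\prod_k\mathcal W(M_k,D_k)$ put
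$$s(p)=\sum_k\sigma(p_k)\ell_k,\qquad t(p)=\sum_k\tau(p_k)\nu_{k+1}\cdots\nu_m .$$
The map $p\mapsto t(p)$ is a bijection onto $\{0,\ldots,t_*-1\}$, where $t_*=\#\Pi$.

For $0\le k\le m$, let $I_k(p)$ be the interval of $\ell_{k+1}$ consecutive integers which begins at $\sum_{j>k}\sigma(p_j)\ell_j$. Thus $I_0(p)=\{s(p)\}$, and $I_{k-1}(p)$ lies in the first half of $I_k(p)$.

A *$k$-line* is a subset $\lambda\subset\Pi$ obtained by fixing all coordinates except the $k$-th. We write $\lambda_k(p)$ for the $k$-line through $p$. The interval $I_\lambda=I_k(q)$ is the same for all $q\in\lambda$. The intervals $I_{k-1}(q)$, $q\in\lambda$, are disjoint and are ordered according to $\sigma(q_k)$. Set
$$\delta_{k,q}(s)=\begin{cases}0,&s\text{ lies to the left of }I_{k-1}(q),\\ \Delta_k,&s\in I_{k-1}(q),\\ 2,&s\text{ lies to the right of }I_{k-1}(q),\end{cases}$$
and, for a $k$-line $\lambda$,
$$r_\lambda(s,t)=D_k+\sum_{q\in\lambda,\ t(q)<t}\delta_{k,q}(s).$$
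By (2.2), the nonzero terms at $(s,t)=(s(p),t(p)+1)$, $p\in\lambda$, correspond to the prefixes of $p_k$. Hence
$$r_{\lambda_k(p)}(s(p),t(p)+1)=D_k+2|p_k|+\Delta_k\le4D_k. \tag{4.2}$$

**The operators.** For $0\le s<\ell_{m+1}$ and $0\le t\le t_*$, let $H_{s,t}$ be the Hilbert space with the following orthogonal basis:

* a vector $x_p$ of norm one, for each $p$ with $s(p)\le s$ and $t(p)\ge t$;
* a vector $y_\lambda$ with $\|y_\lambda\|^2=1/r_\lambda(s,t)$, for each line $\lambda$ with $s\in I_\lambda$.

We use the same symbols in different spaces. A symbol which is absent from a space is read there as zero. Put $H_t=\bigoplus_sH_{s,t}$.

The operator $A$ on $H_t$ sends each basis vector of $H_{s,t}$ to the vector with the same name in $H_{s+1,t}$, and it vanishes on the last summand.

For $\varepsilon\in\{\pm1\}^m$, the operator $G_t(\varepsilon):H_t\to H_{t+1}$ sends each basis vector of $H_{s,t}$ to the vector with the same name in $H_{s,t+1}$, with one exception. For the point $p$ with $t(p)=t$,
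$$G_t(\varepsilon)x_p=\sum_{k=1}^m\varepsilon_ky_{\lambda_k(p)}.$$

**Lemma 4.1.** *The operator $G_t(\varepsilon)$ is a contraction, and $G_t(\varepsilon)A=AG_t(\varepsilon)$.*

*Proof.* Let $t(p)=t$. If $x_p$ is present in $H_{s,t}$, then $s\ge s(p)\in I_k(p)$. A symbol $y_{\lambda_k(p)}$ which is absent at $s$ is therefore also absent at $s+1$. This gives the intertwining relation on $x_p$. On the other basis vectors it is obvious.

It remains to check contractivity on each $H_{s,t}$. For $s<s(p)$ it holds because $r_\lambda(s,t)$ is nondecreasing in $t$.

Let $s\ge s(p)$, and consider those $k\ge1$ for which $s\in I_k(p)$. For each of them $\delta_{k,p}(s)=\Delta_k$, except possibly for the least one, where the value may be $2$. The sum of the numbers $1/\delta_{k,p}(s)$ is thus at most $\frac12+\sum_{k\ge1}2^{-k-1}=1$. Now add, over these $k$, the inequalities
$$\frac{|a+\varepsilon_k\xi|^2}{r+\delta}\le\frac{|a|^2}{r}+\frac{|\xi|^2}{\delta},\qquad r=r_{\lambda_k(p)}(s,t),\quad\delta=\delta_{k,p}(s),$$
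where $a$ and $\xi$ are the coefficients of $y_{\lambda_k(p)}$ and $x_p$. ∎

**Lemma 4.2.** *On each $H_t$, the operator $A$ belongs to $C_\rho$.*

*Proof.* The operator $A$ is an orthogonal sum of nilpotent weighted shifts, one for each symbol. Those belonging to the symbols $x_p$ are contractions.

Consider the shift belonging to a $k$-line $\lambda$. Since $zA$ is unitarily equivalent to $A$ for $|z|=1$, Remark 2.2 reduces our task to condition (ii) at $z=1$. Put $\beta_s=1/r_\lambda(s,t)$ on $I_\lambda$, and $\beta_s=0$ to its right. Let $c_s$ be arbitrary scalars, vanishing outside $I_\lambda$. We must show that
$$\sum_{s\in I_\lambda}(\beta_s-\beta_{s+1})|c_s|^2+(\rho-1)\sum_{s\in I_\lambda}\beta_s|c_s-c_{s-1}|^2\ge0. \tag{4.3}$$

Define $\bar\beta_s$ like $\beta_s$, but with $\Delta_k$ replaced by $0$ in the definition of $\delta_{k,q}$. The sequence $\bar\beta$ is nonincreasing. It differs from $\beta$ only on the disjoint intervals $I_{k-1}(q)$ with $q\in\lambda$ and $t(q)<t$.

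Let $[a,b]$ be one of these intervals. On it, $\bar\beta_s=1/r$ for a constant $r\ge D_k$, and $\beta_s=1/(r+\Delta_k)$. Put
$$h=\frac1r-\frac1{r+\Delta_k},\qquad g=\bar\beta_b-\bar\beta_{b+1}=\frac1r-\frac1{r+2}.$$
By linearity in $\beta$, the first sum in (4.3) is at least the sum, over these intervals, of
$$g|c_b|^2+h\big(|c_{a-1}|^2-|c_b|^2\big).$$
Since $[a,b]$ has $\ell_k$ points, this expression is at least
$$g|c_b|^2-2h|c_b|\,|c_b-c_{a-1}|\ \ge\ -\frac{h^2}{g}|c_b-c_{a-1}|^2\ \ge\ -\frac{\ell_kh^2}{g}\sum_{s=a}^b|c_s-c_{s-1}|^2 .$$
Finally, by (4.1),
$$\frac{\ell_kh^2}{g}\le\frac{\ell_k\Delta_k^2}{2r(r+\Delta_k)}\le\frac{\rho-1}{r+\Delta_k}.$$
This proves (4.3). ∎

**Renormings.** Let $\omega=(\varepsilon^0,\ldots,\varepsilon^{t_*-1})$ consist of independent random vectors, uniformly distributed in $\{\pm1\}^m$. Suppose that for every $\omega$ each $H_{s,t}$ carries an inner product $P_{s,t}=P^\omega_{s,t}$. We write $P(v)$ for $P(v,v)$. Call this family *$K$-admissible* if, for all $v\in H_{s,t}$,

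**(a)** $\|v\|^2\le P_{s,t}(v)\le K\|v\|^2$;

**(b)** $P_{s+1,t}(Av)\le P_{s,t}(v)$;

**(c)** $P_{s,t+1}(G_t(\varepsilon^t)v)\le P_{s,t}(v)$;

**(d)** $P_{s,t}$ depends only on $(\varepsilon^j)_{j\ge t}$.

For such a family put
$$\varphi_k(p)=\mathbb E\,P_{s(p),t(p)+1}(y_{\lambda_k(p)}),\qquad\Phi_k=\min_{p\in\Pi}\varphi_k(p).$$
Also put $V_k=(1+\sum_{j<k}D_j)^{1/2}$.

**Proposition 4.3.** *Let a $K$-admissible family be given, and assume one of the following:*

**(i)** $M_k\ge(2^{k+2}D_kV_k)^4$ *for all $k$;*

**(ii)** *the basis of each $H_{s,t}$ is orthogonal for $P_{s,t}$.*

*Then $\sum_{k=1}^mD_k\Phi_k\le2K$.*

*Proof.* **Step 1.** Fix $p$ with $d_k:=|p_k|\ge1$ for all $k$. Let $p^{(k)}$ be obtained from $p$ by deleting the last letter of $p_k$. Put
$$s=s(p),\qquad t_k=t(p^{(k)})+1,\qquad t_{m+1}=t(p),\qquad y_k=y_{\lambda_k(p)},\qquad\varepsilon=\varepsilon^{t(p)}.$$
Since $\nu_{k+1}\cdots\nu_m\le t(p)-t(p^{(k)})<\nu_k\cdots\nu_m$, we have $t_1\le t_2\le\cdots\le t_{m+1}$. Define
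$$v_0=x_p,\qquad v_k=v_{k-1}+\varepsilon_k(d_k-1)y_k .$$
These vectors are present in $H_{s,t}$ for $t\le t(p)$. The maps $G_t$ with $t<t(p)$ leave them unchanged. By (c),
$$P_{s,t_{k+1}}(v_k)\le P_{s,t_k}(v_k)\le P_{s,t_k}(v_{k-1})+(d_k-1)^2P_{s,t_k}(y_k)+2D_kE_k(p),$$
where $E_k(p)=|P_{s,t_k}(v_{k-1},y_k)|$. Since $s(p^{(k)})<s$, condition (b) gives $\mathbb E\,P_{s,t_k}(y_k)\le\varphi_k(p^{(k)})$.

Next, $G_{t(p)}(\varepsilon)v_m=\sum_k\varepsilon_kd_ky_k$. By (d), the form $P_{s,t(p)+1}$ is independent of $\varepsilon$. Therefore
$$\sum_kd_k^2\varphi_k(p)=\mathbb E\,P_{s,t(p)+1}\Big(\sum_k\varepsilon_kd_ky_k\Big)\le\mathbb E\,P_{s,t(p)}(v_m).$$
Combining these estimates with $P_{s,t_1}(x_p)\le K$, we obtain
$$\sum_k\big(d_k^2\varphi_k(p)-(d_k-1)^2\varphi_k(p^{(k)})\big)\le K+2\sum_kD_k\,\mathbb E\,E_k(p). \tag{4.4}$$

**Step 2.** Under assumption (ii), all $E_k(p)$ vanish. Under assumption (i), we show that they are small on average.

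Fix $\omega$, $k$ and the point $q=p^{(k)}$. Write $M=M_k$, $V=V_k$, $t=t(q)+1$ and $y=y_{\lambda_k(q)}$. Let $p^1,\ldots,p^M$ be the points obtained by appending a letter to $q_k$. Put $s_0=s(q)$ and $s_i=s(p^i)$, so that $s_0<s_1<\cdots<s_M$. All these numbers lie in $I_k(q)$.

Let $z_i\in H_{s_i,t}$ be the vector $v_{k-1}$ constructed for $p^i$. Different $z_i$ involve disjoint sets of symbols. Since $r_\lambda\ge D_j$ on $j$-lines, all vectors $A^az_i$, $a\ge0$, have norm at most $V$.

Choose unimodular $\zeta_i$ with $P_{s_i,t}(\zeta_iz_i,y)=-E_k(p^i)$. For $\eta>0$ put
$$u_i=y+\eta\sum_{j=1}^i\zeta_jA^{s_i-s_j}z_j\in H_{s_i,t},\qquad 0\le i\le M .$$
Then $u_i=A^{s_i-s_{i-1}}u_{i-1}+\eta\zeta_iz_i$. The terms of the sum are orthogonal in the original norm, so (a) and (b) give
$$P_{s_i,t}(u_i)\le P_{s_{i-1},t}(u_{i-1})-2\eta E_k(p^i)+\eta^2KV^2\big(2\sqrt{i-1}+1\big).$$
Sum over $i$, using $P_{s_0,t}(y)\le K$ and $P_{s_M,t}(u_M)\ge0$. We get
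$$2\eta\sum_iE_k(p^i)\le K+3\eta^2KV^2M^{3/2}.$$
With $\eta=V^{-1}M^{-3/4}$ and assumption (i), this becomes
$$\frac{2D_k}{M}\sum_iE_k(p^i)\le4KD_kVM^{-1/4}\le2^{-k}K. \tag{4.5}$$

**Step 3.** Average (4.4) over a random point $p$ with independent coordinates. Here $|p_k|$ is uniform in $\{1,\ldots,D_k\}$ and, given its length, $p_k$ is a uniform word. By Step 2, the mean of the right side is at most $2K$.

Let $F_k(d)$ be the mean of $\varphi_k$ when the $k$-th coordinate is instead a uniform word of length $d$. The mean of the $k$-th term on the left of (4.4) is
$$\frac1{D_k}\sum_{d=1}^{D_k}\big(d^2F_k(d)-(d-1)^2F_k(d-1)\big)=D_kF_k(D_k)\ge D_k\Phi_k .$$
The proof is complete. ∎

## 5. On simultaneous similarity of commuting ρ-contractions to contractions

**Theorem 5.1.** *Let $\rho>1$.*

**(i)** *For every $m\ge1$ there are commuting matrices $A,B_1,B_2$, with $A\in C_\rho$ and $\|B_1\|,\|B_2\|\le1$, such that every $S$ which conjugates all three to contractions satisfies $\|S\|\|S^{-1}\|\ge\sqrt{m/8}$.*

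**(ii)** *For every $N\ge3$ there is a commuting $N$-tuple on a separable Hilbert space, consisting of one $\rho$-contraction and $N-1$ contractions, which is not simultaneously similar to any $N$-tuple of contractions.*

*Proof.* We may assume that $\rho\le2$. Carry out the construction of Section 4 with $M_k$ as in Proposition 4.3(i). Our task is to encode all the maps $G_t(\varepsilon)$ in two commuting contractions.

Let $\mathcal Q$ be the set of all tails $u=(\varepsilon^t,\ldots,\varepsilon^{t_*-1})$, $0\le t\le t_*$. For such a tail put $\mathcal X_u=H_t$. Write $u\preceq v$ if $v$ is obtained from $u$ by deleting some initial entries $\varepsilon^t,\ldots,\varepsilon^{t'-1}$. In that case put
$$G_{v,u}=G_{t'-1}(\varepsilon^{t'-1})\cdots G_t(\varepsilon^t):\ \mathcal X_u\to\mathcal X_v,$$
with $G_{u,u}=I$. These contractions intertwine the operators $A$, and $G_{w,v}G_{v,u}=G_{w,u}$. Every nonempty subset of $\mathcal Q$ has a least upper bound, namely its longest common tail.

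Read the tails backwards as words, apply (2.2), and reverse both numberings. This gives a map $\iota$ of $\mathcal Q$ into the square $\{0,\ldots,\#\mathcal Q-1\}^2$ such that
$$u\preceq v\iff\iota(u)\le\iota(v)\ \text{ coordinatewise}.$$
Let $Z$ be the set of points $z$ of the square which dominate at least one $\iota(u)$. For $z\in Z$, let $\pi(z)$ be the least upper bound of $\{u:\iota(u)\le z\}$. Then $\pi$ is order preserving, and $\pi(\iota(u))=u$.

Put $\mathcal X=\bigoplus_{z\in Z}\mathcal X_{\pi(z)}$, and let $A$ act on each summand as before. By Lemma 4.2, $A\in C_\rho$. Let $\mathbf e_1,\mathbf e_2$ be the unit vectors of $\mathbb Z^2$. Define $B_i$ to map the summand at $z$ into the summand at $z+\mathbf e_i$ by $G_{\pi(z+\mathbf e_i),\pi(z)}$, and to vanish on it if $z+\mathbf e_i$ leaves the square. Then $B_1,B_2$ are contractions, and $A,B_1,B_2$ commute. If $u\preceq v$, a suitable monomial in $B_1,B_2$ maps the summand at $\iota(u)$ into the summand at $\iota(v)$ by $G_{v,u}$.

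Suppose that all three operators are contractions for a Hilbert norm satisfying (2.1). Let $P^\omega_{s,t}$ be the restriction of its inner product to the copy of $H_{s,t}$ in the summand at $\iota(\varepsilon^t,\ldots,\varepsilon^{t_*-1})$. This family is $K$-admissible. By (a) and (4.2), $D_k\Phi_k\ge1/4$ for every $k$. Proposition 4.3 gives $m/4\le2K$, which proves (i).

For (ii), take the direct sum of these triples over all $m$ and append $N-3$ zero operators. A norm satisfying (2.1) and making all entries contractive would restrict to each summand. This would give $K\ge m/8$ for every $m$, which is impossible. ∎

**Note.** Compare Theorem 5.1 with [8, Theorem 5.1]. In the present example every product of the entries has norm at most $\rho$.

**Corollary 5.2.** *Let $\rho>1$. There is no constant $c$ such that*
$$\|p(\mathbf A)\|\le c\,\|p\|_{\infty,3}$$
*for all matrix polynomials $p$ and all commuting triples $\mathbf A$ of matrices of class $C_\rho$. In particular, there is no constant $c$ such that*
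$$\|p(\mathbf A)\|\le c\sup\{\|p(z)\|:\ z\in W(A_1)\times W(A_2)\times W(A_3)\}$$
*for all matrix polynomials and all commuting triples of matrices, where $W$ denotes the numerical range.*

*Proof.* With the norms $\|\cdot\|_{\infty,3}$, the polynomials form a unital operator algebra in which the variables are contractions. By Paulsen's theorem, the first inequality would provide a simultaneous similarity to contractions with condition number at most $c$. This contradicts Theorem 5.1(i).

For the second assertion take $\rho=2$. The product of the numerical ranges then lies in $\overline{\mathbb D}{}^{\,3}$, so the second inequality would imply the first. ∎

We now show that Theorem 3.1 cannot be improved in order of magnitude.

**Theorem 5.3.** *Let $\rho>1$. For every $n\ge3$ there is a matrix of class $C_\rho$ for which every $S$ satisfying conditions* (i) *and* (ii) *of Theorem 3.1 has*
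$$\|S\|\|S^{-1}\|\ge c(\rho)\log\log n .$$

*Proof.* Again assume that $\rho\le2$. This time take all $M_k=1$, so that $\nu_k=D_k+1$. By (4.1),
$$\ell_{k+1}\le4^{k+3}\ell_k^2/(\rho-1),$$
and hence $\log\ell_{m+1}\le c(\rho)2^m$. Since condition numbers are at least one, it suffices to treat large $n$. Choose the largest $m$ with $\ell_{m+1}\le n$. Then $m\ge c(\rho)\log\log n$.

Let $A_0$ be the operator $A$ on $\bigoplus_tH_t$, and let $J_k$ be the nilpotent Jordan block of size $\ell_{k+1}$. Our matrix is
$$\widetilde A=A_0\oplus A_0^*\oplus J_1\oplus\cdots\oplus J_m\in C_\rho .$$
Let $S$ satisfy the two conditions for $\widetilde A$. Normalize $P=S^*S$ so that $I\le P\le KI$, where $K=\|S\|^2\|S^{-1}\|^2$. Then
$$\widetilde A^*P\widetilde A\le(1+1/n)^2P,\qquad B^*PB\le\|B\|^2P\quad\text{for }B\in\{\widetilde A\}'. \tag{5.1}$$

We may assume that $P$ is diagonal. Indeed, $\widetilde A$ is an orthogonal sum of weighted shifts. A unitary operator which is scalar on each of them commutes with $\widetilde A$. By (5.1), applied to it and to its inverse, it also commutes with $P$. Thus $P$ is block diagonal. Now let $U_\zeta$, $\zeta\in\mathbb T$, multiply the $j$-th basis vector of each shift by $\zeta^j$. Then $U_\zeta\widetilde AU_\zeta^*=\zeta\widetilde A$, so conjugation by $U_\zeta$ preserves $\{\widetilde A\}'$. The mean of $U_\zeta^*PU_\zeta$ is diagonal, lies between $I$ and $KI$, and satisfies (5.1).

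Since $(1+1/n)^{2n}<8$, the forms
$$P_{s,t}(v)=(1+1/n)^{2(n-s)}\langle Pv,v\rangle$$
on the spaces $H_{s,t}$ of the summand $A_0$ make up an $8K$-admissible family, independent of $\omega$. Here (c) holds because $G_t(\varepsilon)$, extended by zero, is a contraction in $\{\widetilde A\}'$. By Proposition 4.3(ii),
$$\sum_kD_k\Phi_k\le16K .$$

Order the basis of $J_k$ in the direction of the shift. Let $\pi_k$ be the diagonal entry of $P$ at the last vector of the first half, and let $\pi_k'$ be the entry at the next vector. By (5.1), $\pi_k'\le4\pi_k$.

Choose $p$ with $\varphi_k(p)=\Phi_k$, and put $\lambda=\lambda_k(p)$. Let $B$ send the vectors $y_\lambda\in H_{s,t(p)+1}$, $s\in I_\lambda$, in their order to the unit basis vectors of $J_k$, and let $B$ vanish on all other shifts. Then $B\in\{\widetilde A\}'$, and
$$\|B\|^2=\max_s r_\lambda(s,t(p)+1)\le D_k+2\nu_k+\Delta_k\le5D_k .$$
The point $s(p)$ lies in the first half of $I_\lambda$. Applying (5.1) to $B$ and then to at most $n$ factors $\widetilde A$, we get $\pi_k\le40D_k\Phi_k$. Therefore
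$$\sum_k\pi_k\le640K. \tag{5.2}$$

The operator $KP^{-1}$ lies between $I$ and $KI$, and it satisfies (5.1) with $\widetilde A^*$ in place of $\widetilde A$. Moreover, $\widetilde A^*$ is obtained from $\widetilde A$ by interchanging the first two summands and reversing the basis of each $J_k$. Thus (5.2) applies to $KP^{-1}$, and gives $\sum_k1/\pi_k'\le640$. By the Cauchy–Schwarz inequality,
$$m^2\le\Big(\sum_k\pi_k'\Big)\Big(\sum_k\frac1{\pi_k'}\Big)\le4\cdot640^2K .$$
Hence $\|S\|\|S^{-1}\|\ge m/1280$. ∎

**Remark 5.4.** Theorem 5.3 uses a noncommutative commutant. We do not claim that $\log\log n$ is the exact order for commuting tuples of a fixed length.

In Theorem 5.1 the second contraction serves to produce condition (d), which makes the mixed terms in (4.4) average to zero. We do not know whether every commuting pair of $\rho$-contractions is simultaneously similar to contractions. By the theorems of Andô and Paulsen, this is equivalent to asking whether the factor $(\log\log n)^2$ in Corollary 3.4 can be removed.
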